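\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=150mm,textheight=235mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Clop}{Clop}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newlist{conditions}{enumerate}{1}
\setlist[conditions]{label=\textup{(\roman*)},leftmargin=2.8em,itemsep=3pt}

\title{Plasticity of the closed unit ball of real $L_\infty(\mu)$}
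\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the closed unit ball of real $L_\infty[0,1]$ is not plastic. It admits a nonexpansive bijection onto itself that maps the extreme points onto a norm-dense set and has a nowhere continuous inverse. More generally, for a localizable measure $\mu$, the ball of $L_\infty(\mu)$ is plastic exactly when $\mu$ is purely atomic. For every extremally disconnected compact space $K$, a nonexpansive bijection of the ball of $C(K)$ determines a complete embedding of the clopen algebra of $K$ into itself, and it is an isometry exactly when this embedding is onto. An example shows that the ball of $C(K)$ can be plastic although $K$ has no isolated points.
\end{abstract}

\maketitle

\section{Introduction}

A mapping between metric spaces is \emph{nonexpansive} if it is $1$-Lipschitz. In the terminology of Naimpally, Piotrowski, and Wingler~\cite{NPW06}, a metric space is \emph{plastic} if its only nonexpansive bijections onto itself are isometries. Compact spaces have this property by a theorem of Freudenthal and Hurewicz~\cite{FH36}. Cascales, Kadets, Orihuela, and Wingler~\cite{CKOW16} proved it for the closed unit ball $B_X$ of every strictly convex Banach space $X$, and asked whether strict convexity can be dropped. All spaces below are real.

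For the classical sequence spaces the answer is positive. The ball of $\ell_1$ was treated by Kadets and Zavarzina~\cite{KZ16}, that of $c$ by Leo~\cite{Leo22}, that of $\ell_\infty$ by Haller and Leo~\cite{HL26}, and that of $c_0$ by Tang~\cite{Tan26}. Fakhoury~\cite{Fak24} obtained plasticity for $C(K)$ when $K$ is compact and metrizable with finitely many accumulation points, and named general $C(K)$ spaces among the missing cases. The general question, however, has a negative answer. Colbrook and Sadeghi~\cite{CS26} presented a nonexpansive bijection of $B_{\ell_1}$ onto $B_{c_0}$ and deduced, by a shift, that the ball of $c_0(\N,\ell_1)\oplus_\infty c_0$ is not plastic. Kurik~\cite{Kur26} showed that every counterexample must send some unit vector into the open ball.

The ball in~\cite{CS26} has no extreme points, and extreme points are the main source of rigidity in the subject. Indeed, by~\cite[Theorem~2.3]{CKOW16}, a nonexpansive bijection $F\colon B_X\to B_X$ satisfies
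\begin{equation}\label{eq:ckow}
  F(0)=0,\qquad F(v)\text{ extreme}\ \Longrightarrow\ v\text{ extreme and }F(-v)=-F(v).
\end{equation}
The space $L_\infty[0,1]$ tests how far this rigidity reaches. It is isomorphic to $\ell_\infty$ and, like $\ell_\infty$, it is an injective dual space whose ball is the closed convex hull of its extreme points.

In the present paper we show that its ball is nevertheless not plastic. In fact, for a localizable measure $\mu$, the ball of $L_\infty(\mu)$ is plastic if and only if $\mu$ is purely atomic (Theorem~\ref{thm:main}). This decides the question for all $C(K)$ spaces that are dual spaces. We also identify the source of the failure in the larger class of $1$-injective Banach spaces, that is, of the spaces $C(K)$ with $K$ extremally disconnected. There a nonexpansive bijection induces a complete embedding of the Boolean algebra $\Clop(K)$ of clopen sets into itself, and it is an isometry precisely when the embedding is onto (Proposition~\ref{prop:boolean}).

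Our construction borrows its outer scheme from~\cite{CS26}: most images carry a label that determines their preimage, and the points missed at one stage are covered at the next. In~\cite{CS26} the label is the tail of a sequence in $c_0$, which can be prescribed freely. No such free part exists in $L_\infty$, where the extreme points force the image of a nonnegative function to have no larger support. We therefore truncate a function at a level below its maximum and write the label on the resulting plateau. Labels of two functions can then always be compared on the higher of the two plateaus.

Throughout, $\N=\{1,2,\dots\}$ and $K$ is an extremally disconnected compact Hausdorff space. A \emph{sign} is a function in $C(K)$ with values in $\{-1,1\}$, and a function is \emph{simple} if it takes finitely many values. The signs are the extreme points of $B_{C(K)}$, every $f\in C(K)$ can be written as $u\abs f$ with $u$ a sign, and the simple functions are dense. We write $u_A=2\cdot\one_A-1$ for $A\in\Clop(K)$, and
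\[
  [f]_c=\max\{-c,\min\{f,c\}\}\qquad(c\ge0).
\]
Section~2 contains the Boolean normalization, the labels, and a perturbation lemma. In Section~3 we construct the bijection, deduce the classification, and give an example of a plastic ball $B_{C(K)}$ with $K$ perfect.

\section{Boolean normalization and marked functions}

If $F$ is a nonexpansive self-map of $B_{C(K)}$ and both $v$ and $u=F(v)$ are signs, then $\norm{u-F(x)}\le\norm{v-x}=1-\min_K vx$. Hence
\begin{equation}\label{eq:key}
  uF(x)\ge\min_K vx\qquad(x\in B_{C(K)}).
\end{equation}

We first show that a bijection is determined by its action on the signs when it fixes them. For $\ell_\infty$ this follows from~\cite[Corollary~5.3]{Fak24}. As in~\cite{Tan26}, the key step is preservation of supports, obtained by comparison with a point at distance $1/2$.

\begin{lemma}\label{lem:identity}
A nonexpansive bijection $F$ of $B_{C(K)}$ that fixes every sign is the identity.
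\end{lemma}

\begin{proof}
For each sign $u$, the map $x\mapsto uF(ux)$ satisfies the same hypotheses. Thus statements proved for $x\ge0$ and all such $F$ transfer to arbitrary $x=u\abs x$. For $x\ge0$, inequality~\eqref{eq:key} with $u=1$ gives $F(x)\ge\min_Kx$, and with $u=-u_A$ it gives $F(x)\le\max_Ax$ on $A$. Therefore
\begin{equation}\label{eq:between}
  \min_K x\le F(x)\le x\qquad(x\ge0),
\end{equation}
and in general $F(x)$ lies pointwise between $0$ and $x$.

Next, if $F(x)$ vanishes on a clopen set $A$, then so does $x$. Otherwise we may assume that $x\ge0$, that $A\ne\varnothing$, and that $x\ge\eta$ on $A$ for some $0<\eta\le1/2$. The function $w=\frac12+\eta\one_A$ satisfies $\norm{w-x}\le\frac12$, so $F(w)\le\frac12$ on $A$. By~\eqref{eq:between}, $F(w)=\frac12=F(\frac12)$, which contradicts injectivity.

Put $r_n=1-2^{-n}$. We prove by induction on $n\ge0$ that $F$ fixes every function with values in $[0,r_n]\cup\{1\}$. For $n=0$, the preceding two paragraphs give $F^{-1}(\one_A)=\one_A$. Assume the claim for $n$, and let $x\ge0$ and $0<t\le r_{n+1}$. Let $A$ be the closure of $\{x>t\}$, and put $y=1$ on $A$ and $y=\min\{x,r_n\}$ off $A$. Then $F(y)=y$ and $\norm{x-y}\le\max\{1-t,t-r_n\}=1-t$, so $F(x)\ge t$ on $A$. It follows that
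\begin{equation}\label{eq:lower}
  \min\{\abs x,r_{n+1}\}\le\abs{F(x)}\le\abs x\qquad(x\in B_{C(K)}).
\end{equation}
If $y$ has values in $[0,r]\cup\{1\}$ with $r<r_{n+1}$, then~\eqref{eq:lower} forces $F^{-1}(y)=y$. By continuity of $F$, the claim holds for $n+1$. Letting $n\to\infty$ in~\eqref{eq:lower} completes the proof.
\end{proof}

In general, the inverse of a nonexpansive bijection acts on the signs through a \emph{complete embedding}, that is, an injective Boolean homomorphism preserving arbitrary infima.

\begin{proposition}\label{prop:boolean}
Let $F$ be a nonexpansive bijection of $B_{C(K)}$ and let $v=F^{-1}(1)$. There is a unique complete embedding $\varphi\colon\Clop(K)\to\Clop(K)$ such that
\[
  F(v\,u_{\varphi(A)})=u_A\qquad(A\in\Clop(K)).
\]
It maps atoms to atoms, and $F$ is an isometry if and only if $\varphi$ is onto.
\end{proposition}

\begin{proof}
By~\eqref{eq:ckow}, $v$ is a sign. Replacing $F$ by $x\mapsto F(vx)$, we assume $v=1$. Again by~\eqref{eq:ckow}, the formula defines an injection $\varphi$ that fixes $K$ and preserves complements. Applying~\eqref{eq:key} to $1$ and to $u_A$, we obtain
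\begin{equation}\label{eq:support}
  x\ge0,\ \ x=0\text{ off }\varphi(A)\quad\Longrightarrow\quad F(x)\ge0,\ \ F(x)=0\text{ off }A.
\end{equation}
If a nonempty clopen set $D$ is contained in every member of a family $\{\varphi(A_i)\}$, then the nonzero function $F(\one_D)$ vanishes off every $A_i$. Thus $\bigwedge A_i=\varnothing$ implies $\bigwedge\varphi(A_i)=\varnothing$. Applied to a pair $\{A,K\setminus A'\}$ with $A\subseteq A'$, this shows that $\varphi$ is monotone. Applied to a family $\{A_i\}$ together with the complement of its infimum, it gives $\bigwedge\varphi(A_i)\subseteq\varphi(\bigwedge A_i)$. Hence $\varphi$ is a complete embedding.

If $A$ were an atom and $\varphi(A)$ were not, then by~\eqref{eq:support} the map $F$ would inject a square continuously into a line, which is impossible.

If $\varphi$ is onto, it is induced by a homeomorphism of $K$. After composition with the associated linear isometry, $F$ fixes every sign, and Lemma~\ref{lem:identity} applies. Conversely, a bijective isometry of the ball is the restriction of a linear isometry by Mankiewicz's theorem~\cite{Man72}. It therefore maps signs to signs, so $\varphi$ is onto.
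\end{proof}

We now prepare a bijection that realizes a proper embedding. Fix an infinite cardinal $\kappa$, give $\Omega=\{0,1\}^\kappa$ its usual product measure, and put
\[
  Y=L_\infty(\Omega),\qquad X=\ell_\infty(\N,Y),\qquad B=B_X.
\]
For countable $\kappa$ we have $Y\cong L_\infty[0,1]$. Since $\Omega$ splits into countably many cylinder sets, each a rescaled copy of $\Omega$, the spaces $X$ and $Y$ are linearly isometric. We identify $Y$ with $C(K)$, where $K$ is the Stone space of the measure algebra, and measurable sets modulo null sets with clopen subsets of $K$. Sets such as $\{\abs f>\tau\}$ are understood modulo null sets. Balls and open sets in $B$ are relative to $B$.

The labels are functions that can be recognized on any set of positive measure. The last step of the next proof is a special case of L\'evy's theorem on atoms of infinite convolutions.

\begin{lemma}\label{lem:labels}
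There is a nonexpansive map $x\mapsto h_x$ from $B$ into $Y$, with $\frac13\le h_x\le1$, having the following property. If $\beta,\beta'\in\R$, $\beta\ne0$, and $\beta h_x-\beta'h_{x'}$ is constant on a set of positive measure, then $\beta=\beta'$ and $x=x'$.
\end{lemma}

\begin{proof}
Split $\Omega$ into copies $\Omega_{-1},\Omega_0,\Omega_1,\dots$ of itself. For $x=(x_n)\in B$, let $\hat x$ equal $\frac13$ on $\Omega_{-1}$, $1$ on $\Omega_0$, and a copy of $(2+x_n)/3$ on $\Omega_n$ for $n\ge1$. Identify $\Omega$ with $\Omega^\N$ and put
\[
  h_x(\omega_1,\omega_2,\dots)=\sum_{k\ge1}2^{-k}\hat x(\omega_k).
\]
The bounds and nonexpansiveness are clear.

Write $z=\beta\hat x-\beta'\hat x'$ and $S=\beta h_x-\beta'h_{x'}$. Then $S=(z(\omega_1)+S')/2$, where $S'$ is independent of $\omega_1$ and has the same distribution as $S$. By assumption this distribution has atoms. Let $D$ be the finite set of its atoms of maximal mass. For $t\in D$, conditioning on $\omega_1$ shows that $2t-z\in D$ almost everywhere. Taking $t=\max D$ and $t=\min D$ gives $\max D\le z\le\min D$, so $z$ is constant. Its values on $\Omega_{-1}$ and $\Omega_0$ give $\beta=\beta'$ and $z=0$, whence $x=x'$.
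\end{proof}

We say that $f\in Y$ is \emph{marked by} $x\in B$ if there are $\tau\ge0$ and simple functions $\alpha,\beta$ such that
\[
  f=\alpha+\beta h_x\quad\text{on }\{\abs f>\tau\},
\]
and $\beta\ne0$ on a subset of $\{\abs f>\tau\}$ of positive measure. Nothing is required below the level $\tau$.

\begin{lemma}\label{lem:unique}
A function is marked by at most one point of $B$, and a simple function is not marked.
\end{lemma}

\begin{proof}
Suppose that $f$ is marked by $x$ and by $x'$, with data $(\tau,\alpha,\beta)$ and $(\tau',\alpha',\beta')$, and that $\tau\ge\tau'$. There is a set of positive measure inside $\{\abs f>\tau\}$ on which all four simple functions are constant and $\beta\ne0$. Both representations of $f$ hold there, so $x=x'$ by Lemma~\ref{lem:labels}. The second assertion follows from the same lemma with $\beta'=0$.
\end{proof}

Labels will be added wherever a mapping has some room in its Lipschitz constant. Call an indexed family $\mathcal V$ of open subsets of $B$ \emph{admissible} if every point lies in only finitely many members and $\mathcal V$ is partitioned into subfamilies $\mathcal V_1,\mathcal V_2,\dots$, each consisting of pairwise disjoint sets. By Stone's theorem~\cite[Theorem~4.4.1]{Eng89}, every family of open subsets of $B$ has an admissible refinement with the same union. A finite union of admissible families is admissible.

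\begin{lemma}\label{lem:perturb}
Let $\mathcal V$ be admissible. For $V\in\mathcal V_n$, let $A_V\in\Clop(K)$, let $0<\eta_V\le1$, and let $k_V\colon B\to Y$ be nonexpansive with $\abs{k_V(x)}\le\one_{A_V}$. Put
\[
  \lambda_V(x)=2^{-n-1}\eta_V\min\{1,\dist(x,B\setminus V)\},\qquad
  \Psi(x)=\sum_{V\in\mathcal V}\lambda_V(x)k_V(x),
\]
and let $\eta(x,\omega)=\max\{\eta_V:x\in V,\ \omega\in A_V\}$, with $\max\varnothing=0$.
\begin{conditions}
\item For all $x\in B$ and $\omega\in K$, one has $\abs{\Psi(x)(\omega)}\le\eta(x,\omega)$.
\item Let $f\colon B\to Y$ be $L$-Lipschitz. If $x\mapsto f(x)(\omega)$ is locally $(L-\eta_V)$-Lipschitz on $V$ whenever $V\in\mathcal V$ and $\omega\in A_V$, then $f+\Psi$ is $L$-Lipschitz.
\end{conditions}
\end{lemma}

\begin{proof}
\textup{(i)} At a given point, at most one member of each $\mathcal V_n$ contributes to the sum.

\textup{(ii)} Fix $\omega\in K$ and a segment $t\mapsto x_t$ in $B$, parametrized by arclength. For $V\in\mathcal V_n$, the function $\lambda_V(x_t)k_V(x_t)(\omega)$ is $2^{-n}\eta_V$-Lipschitz and vanishes unless $x_t\in V$ and $\omega\in A_V$. Since the members of $\mathcal V_n$ are disjoint, the sum $\psi_n$ of these functions is $2^{-n}$-Lipschitz. The derivative of a Lipschitz function vanishes almost everywhere on its zero set, so $\abs{\psi_n'(t)}\le2^{-n}\eta(x_t,\omega)$ almost everywhere. The derivative of $f(x_t)(\omega)$ has modulus at most $L-\eta(x_t,\omega)$ almost everywhere. Summing over $n$ and integrating proves the claim.
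\end{proof}

To produce a plateau we need a nonzero function to truncate. For $x=(x_n)\in X$, put
\[
  Ex=\sum_{n\ge1}2^{-n}x_n,\qquad p(x)=E(x^+),\qquad q(x)=E(x^-),
\]
where positive and negative parts, and products $ux$ with $u\in Y$, are taken termwise. The average $Ex$ may vanish through cancellation, and the next lemma repairs this. From now on $\varepsilon=1/20$.

\begin{lemma}\label{lem:base}
There is a $3\varepsilon$-Lipschitz map $b\colon B\to Y$ with $\abs{b(x)}\le\varepsilon$ such that, for every $x\in B$:
\begin{conditions}
\item $b(x)=\varepsilon Ex$ on the set where $\min\{p(x),q(x)\}=0$;
\item $ub(x)\ge\varepsilon\bigl(p(ux)-3q(ux)\bigr)$ for every sign $u$;
\item if the set $\{\min\{p(x),q(x)\}>0\}$ has positive measure, then $b(x)$ does not vanish almost everywhere on it.
\end{conditions}
In particular, $b(x)\ne0$ whenever $x\ne0$.
\end{lemma}

\begin{proof}
Put $b_0=\varepsilon\bigl((p-2q)^+-(q-2p)^+\bigr)$. Since $\abs{p(x)-p(x')}+\abs{q(x)-q(x')}\le\norm{x-x'}$, the map $b_0$ is $2\varepsilon$-Lipschitz. Moreover,
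\[
  \abs{b_0}\le\varepsilon\abs{p-q},\qquad b_0\ge\varepsilon(p-2q),\qquad -b_0\ge\varepsilon(q-2p).
\]

Let $O$ be the open set of all $x$ with $\min\{p(x),q(x)\}\ne0$. Given $x\in O$, choose a nonempty clopen set $A$ on which $p(x)$ and $q(x)$ are bounded away from zero and one of them dominates the other. Then there are a neighborhood $V$ of $x$ and a number $0<\eta\le\varepsilon$ such that $\varepsilon\min\{p,q\}\ge\eta$ on $A$ throughout $V$, and either $b_0\ge0$ on $A$ throughout $V$, or $b_0\le0$ on $A$ throughout $V$. Put $k_V=\one_A$ in the first case and $k_V=-h_0\one_A$ in the second. Pass to an admissible refinement, each member inheriting its data from a set containing it, and let $b=b_0+\Psi$ as in Lemma~\ref{lem:perturb}. Then $b$ is $3\varepsilon$-Lipschitz and $\abs{\Psi}\le\varepsilon\min\{p,q\}$. This gives $\abs b\le\varepsilon$, \textup{(i)}, and \textup{(ii)}.

For \textup{(iii)}, choose a member $V$ of the refinement containing $x$. On $A_V$ we have $\Psi(x)=\alpha-\beta h_0$, where $\alpha,\beta\ge0$ are simple and $\alpha+\beta>0$. Also $b_0(x)\ge0$ where $\alpha>0$, and $b_0(x)\le0$ where $\beta>0$. Thus $b(x)\ne0$ where exactly one of $\alpha,\beta$ is positive. Where both are positive, $b(x)=\alpha-\beta h_0$, which is nonzero almost everywhere by Lemma~\ref{lem:labels}.

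Finally, if $x\notin O$, then $\abs{b(x)}=\varepsilon E\abs x$, which is nonzero for $x\ne0$.
\end{proof}

\section{Proof of the main results}

We construct a nonexpansive bijection of $B$ onto $B_Y$. The extreme points of $B$ are the sequences of signs, and any two of them are at distance $2$. We single out some of them as \emph{centers}.

The \emph{pure centers} are the constant sequences $\bar u=(u,u,\dots)$, where $u\in Y$ is a sign. Put
\[
  \Delta=\{t\bar u:0\le t\le1,\ u\text{ a sign}\}.
\]

For each non-extreme $y\in B_Y$, choose a sign $u$ with $y=u\abs y$, a number $0<\delta\le1/32$ such that $\{\abs y\le1-2\delta\}$ has positive measure, and $N\in\N$ with $2^{-N}\le\delta/12$. The measure algebra of $\Omega$ is homogeneous, so below each nonzero element it has $\kappa^{\aleph_0}=\abs Y$ elements. By transfinite recursion we can therefore choose sets of positive measure
\[
  Q=Q(y,j)\subseteq\{\abs y\le1-2\delta\}\qquad(j\in\N)
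\]
that are distinct for distinct pairs $(y,j)$. The \emph{mixed center} $g(y,j)$ is obtained from $\bar u$ by reversing the sign of its $N$-th term on $Q$. The terms of $g(y,j)$ disagree exactly on $Q$, so all these centers are distinct. We write $P$ for the complement of $Q$.

For a center $g$, put
\[
  s_g(x)=1-\norm{x-g}=\inf_n\min_Kg_nx_n,\qquad R_g=\{x\in B:s_g(x)>0\}.
\]
The sets $R_g$ are open, convex, and pairwise disjoint. Let $C$ be the complement of their union. Then $\overline{R_g}=\{s_g\ge0\}$, and $\{s_g=0\}\subseteq C$. When $x$ and $g$ are understood, we write
\[
  s=s_g(x),\qquad b=b(x),\qquad m=\norm{b}.
\]

Fix for the moment an arbitrary set of mixed centers, and call its members \emph{active}. We define a preliminary map $F_0\colon B\to Y$ in three steps.

On $C$, put
\begin{equation}\label{eq:core}
  F_0(x)=[b]_{m/2}.
\end{equation}

On $\overline{R_{\bar u}}$ we have $ub=\varepsilon E\abs x$ by Lemma~\ref{lem:base}\textup{(i)}. Put
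\begin{equation}\label{eq:pure}
  d=\varepsilon(E\abs x-s)\ge0,\qquad
  F_0(x)=u\Bigl(s+(1-s)\min\{d,\tfrac12\norm d\}\Bigr).
\end{equation}
Note that $d=0$ exactly when $x=s\bar u$.

Now let $g=g(y,j)$ be mixed, with data $u,\delta,N,P,Q$. For $x\in\overline{R_g}$, put $m_P=\norm{b\one_P}$, $m_Q=\norm{b\one_Q}$, and
\[
  c_P=\tfrac12\max\{m-s,\ m_P+s\},\qquad c_Q=\tfrac12\max\{m-s,\ m_Q\}.
\]
Define the simple functions
\[
  c=c_P\one_P+c_Q\one_Q,\qquad \theta(s)=s\one_P+(1-\delta)(s-\delta)\one_Q.
\]
Choose a $\frac12$-Lipschitz path $\rho\colon[\frac14,1]\to Y$ of nonnegative functions such that $\rho(\frac14)\ge\frac14$, $\rho(1)=\abs y$, and $\rho(s)$ is simple for $s<1$. For instance, take simple $\rho_k\ge0$ within $2^{-k-3}$ of $\abs y$, and interpolate linearly between $\max\{\rho_2,\frac14\}$ at time $\frac14$ and $\rho_k$ at time $1-2^{-k}$ for $k\ge2$. Put
\begin{equation}\label{eq:mixed}
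  F_0(x)=
  \begin{cases}
    u\max\{\theta(s),[ub]_c\}, & 0\le s\le\frac14,\\
    u\min\{\theta(s),\rho(s)\}, & s\ge\frac14,\ g\text{ active},\\
    u\,\theta(\frac14), & s\ge\frac14,\ g\text{ inactive}.
  \end{cases}
\end{equation}

\begin{lemma}\label{lem:F0}
The map $F_0$ is well defined and nonexpansive, $F_0(t\bar u)=tu$ on $\Delta$, and $F_0(g(y,j))=y$ for every active center. Moreover:
\begin{conditions}
\item On a convex subset of $\overline{R_{\bar u}}$ where $\frac12\norm d\ge\eta$, the function $s+\frac12(1-s)\norm d$ is $(1-\eta)$-Lipschitz.
\item For a mixed center $g$, the functions $c_P$ and $c_Q$ are $\frac23$-Lipschitz on $\overline{R_g}$. For $x\in\overline{R_g}$ we have $ub\ge0$ on $P$, and $\theta(s)\le ub$ wherever $ub<0$. If $x\in R_g$, then $m_Q>0$.
\end{conditions}
\end{lemma}

\begin{proof}
For $a\in\{\varepsilon,\varepsilon/2\}$, consider $G(s,r)=s+a(1-s)(r-s)$ on the triangle $0\le s\le r\le1$. Both partial derivatives are nonnegative, and their sum is $1-a(r-s)$. At each point of $K$, the modulus of~\eqref{eq:pure} is the minimum of two such expressions, with $r=E\abs x$ and $r=\norm{E\abs x}$, respectively. Hence~\eqref{eq:pure} is nonexpansive, and \textup{(i)} holds. For $s=0$, formula~\eqref{eq:pure} reduces to~\eqref{eq:core}.

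Let $g$ be mixed. The functions $m,m_P,m_Q$ are $3\varepsilon$-Lipschitz, which gives the bound for $c_P$ and $c_Q$. On $P$ we have $ub=\varepsilon E\abs x\ge0$. On $Q$ we have $p(ux)\ge s/2$ and $q(ux)\le2^{-N}\le\delta/12$, so Lemma~\ref{lem:base}\textup{(ii)} yields
\[
  ub\ge\varepsilon(s/2-\delta/4).
\]
Thus $ub\ge0$ on $Q$ if $s\ge\delta/2$, while $\theta(s)\le-\delta/4\le ub$ on $Q$ if $s\le\delta/2$. For $x\in R_g$, the set where both $p(x)$ and $q(x)$ are positive is $Q$, so $m_Q>0$ by Lemma~\ref{lem:base}\textup{(iii)}. This proves \textup{(ii)}.

At $s=0$ we have $c=m/2$ and $\theta(0)\le\min\{0,ub\}$, so~\eqref{eq:mixed} reduces to~\eqref{eq:core}. For $s\ge\frac18$ we have $\theta(s)>\varepsilon\ge\abs b$, so the first line of~\eqref{eq:mixed} equals $u\theta(s)$. The three lines therefore agree at $s=\frac14$. Each is nonexpansive, and hence so is $F_0$ on the convex set $\overline{R_g}$. Since $\theta(1)\ge\abs y$, an active center is sent to $y$. The values on $\Delta$ are immediate from~\eqref{eq:pure}.

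Formula~\eqref{eq:core} is also nonexpansive. Finally, a segment that starts in $R_g$ and ends outside it passes through a point of $C\cap\overline{R_g}$. Splitting segments at such points shows that $F_0$ is nonexpansive on $B$.
\end{proof}

We next find places where labels can be written. A \emph{site} consists of an open set $V\subseteq B$, a nonempty clopen set $A$, a sign $\sigma$, and a number $0<\eta\le1$, subject to two conditions:
\begin{itemize}
\item for every $x\in V$, the function $\sigma F_0(x)$ is simple and nonnegative on $A$;
\item for every $\omega\in A$, the function $x\mapsto F_0(x)(\omega)$ is locally $(1-\eta)$-Lipschitz on $V$.
\end{itemize}
Call $x\in B$ \emph{ordinary} if it is neither a point of $\Delta$ nor an active center.

\begin{lemma}\label{lem:sites}
There is an admissible family of sites $(V,A_V,\sigma_V,\eta_V)$ such that:
\begin{conditions}
\item The sets $V$ contain only ordinary points.
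\item If $V\cap V'\ne\varnothing$, then $\sigma_V=\sigma_{V'}$ on $A_V\cap A_{V'}$.
\item For each ordinary $x$ there are $\tau\ge0$ and $V\ni x$ such that $F_0(x)$ is simple on $\{\abs{F_0(x)}>\tau\}$ and $\abs{F_0(x)}\ge\tau$ on $A_V$.
\end{conditions}
The family can be chosen so that the activity of a mixed center $g$ affects only one site, and that site lies in $R_g$.
\end{lemma}

\begin{proof}
We use five types of sites.

\emph{Type 1.} Let $x^0\in C\setminus\{0\}$ and $m_0=\norm{b(x^0)}>0$. Choose $A$ and a constant sign $\sigma$ with $\sigma b(x^0)\ge\frac78m_0$ on $A$, and let $V$ be the open ball of radius $m_0/16$ about $x^0$. For $x\in V$ and every center $g$,
\[
  \sigma b>\tfrac{13}{16}m_0\ \text{ on }A,\qquad
  \tfrac{15}{16}m_0<m<\tfrac{17}{16}m_0,\qquad s_g<\tfrac1{16}m_0.
\]
We compute $\sigma F_0(x)$ on $A$.
\begin{itemize}
\item If $x\in C$, it equals $m/2=\norm{F_0(x)}$.
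\item If $x\in\overline{R_{\bar u}}$, then $u=\sigma$ and $d>\frac12\norm d>m_0/4$ on $A$. Hence it equals $s+\frac12(1-s)\norm d$.
\item If $x\in\overline{R_g}$ with $g$ mixed, then $\frac7{16}m_0<c<\frac9{16}m_0$, so $s<c<\sigma b$ on $A$. By Lemma~\ref{lem:F0}\textup{(ii)}, it equals $c$.
\end{itemize}
Lemma~\ref{lem:F0} and the splitting of segments in the convex set $V$ show that this is a site with $\eta=m_0/4$. It misses $\Delta$, because $m=\varepsilon t\le t=s_{\bar u}$ at $t\bar u$, whereas $m>s_{\bar u}$ on $V$.

\emph{Type 2.} Let $x^0\in R_{\bar u}\setminus\Delta$, so that $d\ne0$. Choose $A$, $\eta>0$, and a ball $V\subseteq R_{\bar u}$ about $x^0$ such that $d>\frac12\norm d>\eta$ on $A$ throughout $V$. With $\sigma=u$ we have
\[
  \sigma F_0(x)=s+\tfrac12(1-s)\norm d=\norm{F_0(x)}\quad\text{on }A,
\]
and Lemma~\ref{lem:F0}\textup{(i)} shows that this is a site.

\emph{Type 3.} Let $g$ be mixed, and let $x^0$ belong to the open set
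\[
  O_P=\{x\in R_g:s<\tfrac14,\ s<m_P,\ c_P<m_P\}.
\]
Choose $A\subseteq P$ and a neighborhood $V\subseteq O_P$ of $x^0$ throughout which $\abs b>c_P$ on $A$. Since $c_P>s$, we have $uF_0(x)=c_P$ on $A$. Take $\sigma=u$ and $\eta=\frac13$.

\emph{Type 4.} Let $g$ be mixed, and let $x^0$ belong to the open set
\[
  O_Q=\{x\in R_g:s<\tfrac14,\ c_Q<m_Q\}.
\]
Choose $A\subseteq Q$, a constant sign $\sigma$, and a neighborhood $V\subseteq O_Q$ of $x^0$ throughout which $\sigma b>c_Q$ on $A$. By Lemma~\ref{lem:F0}\textup{(ii)}, on $A$ the function $\sigma F_0(x)$ equals $\max\{\theta(s),c_Q\}$ where $u=\sigma$, and $c_Q$ where $u=-\sigma$. Take $\eta=\delta$.

\emph{Type 5.} For each mixed center $g$, let $V=\{\frac18<s_g<1\}$ if $g$ is active, and $V=\{s_g>\frac18\}$ otherwise. Take $A=Q$, $\sigma=u$, and $\eta=\delta$. By~\eqref{eq:mixed} this is a site, and $F_0(x)$ is simple on all of $\Omega$ for $x\in V$.

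Sites of the first four types lie where $s_g<\frac14$ for all mixed $g$, and there $F_0$ does not depend on which centers are active. We choose them once and for all, and replace the family of each of these four types by an admissible refinement with inherited data. The sites of type~5 are pairwise disjoint, and we let them form $\mathcal V_1$. The resulting family is admissible and satisfies \textup{(i)} and the final assertion. For the first four types, $\sigma F_0(x)$ is strictly positive on $A$. Of two distinct sites that meet, at least one is of these types, and \textup{(ii)} follows.

It remains to prove \textup{(iii)}. If $x$ lies in $C$ or in a set $R_{\bar u}$, take $\tau=\norm{F_0(x)}$ and a site of type~1 or~2, respectively. If $x\in R_g$ with $g$ mixed and $s>\frac18$, take $\tau=0$ and the site of type~5.

Suppose now that $x\in R_g$ with $g$ mixed and $s\le\frac18$. On $Q$, the function $F_0(x)$ equals $u\theta(s)$ wherever its modulus exceeds $c_Q$. If $m_P\le s$, then $F_0(x)=su$ on $P$. Also $m-s\le m_Q$, so $c_Q=m_Q/2<m_Q$ and $x\in O_Q$. We take $\tau=c_Q$ and a site of type~4.

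If $m_P>s$, then $\abs{F_0(x)}\le c_P$ on $P$, and we take $\tau=\max\{c_P,c_Q\}$. There are two cases.
\begin{itemize}
\item Suppose that $m=m_P$. Then $\tau=c_P=(m_P+s)/2<m_P$, so $x\in O_P$.
\item Suppose that $m=m_Q$. Then $c_Q=m/2<m_Q$, so $x\in O_Q$. If $\tau\ne c_Q$, then $c_P>m/2$, which forces $c_P=(m_P+s)/2<m_P$, so that also $x\in O_P$.
\end{itemize}
In every case, either $\tau=c_P$ and $x$ lies in a site of type~3, or $\tau=c_Q$ and $x$ lies in a site of type~4. This proves \textup{(iii)}.
\end{proof}

With the weights $\lambda_V$ of Lemma~\ref{lem:perturb}, define
\begin{equation}\label{eq:F}
  F(x)=F_0(x)+\sum_V\lambda_V(x)\,\sigma_V\one_{A_V}h_x\qquad(x\in B).
\end{equation}

\begin{proposition}\label{prop:marked}
For every choice of active centers, $F$ is a nonexpansive map from $B$ into $B_Y$ with the following properties:
\begin{conditions}
\item $F(t\bar u)=tu$ on $\Delta$, and $F(g(y,j))=y$ for every active center.
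\item For every ordinary $x$, the function $F(x)$ is marked by $x$.
\item For a mixed center $g$, the restriction of $F$ to $R_g$ depends only on whether $g$ is active. Outside these sets $R_g$, the map $F$ does not depend on the choice of active centers.
\end{conditions}
\end{proposition}

\begin{proof}
Nonexpansiveness follows from Lemma~\ref{lem:perturb}\textup{(ii)}, and \textup{(i)} from Lemmas~\ref{lem:F0} and~\ref{lem:sites}\textup{(i)}. In particular $F(0)=0$, so $F(B)\subseteq B_Y$. Assertion \textup{(iii)} follows from~\eqref{eq:mixed} and the final assertion of Lemma~\ref{lem:sites}.

Let $x$ be ordinary, and let $A(x)$ be the union of the finitely many sets $A_V$ with $x\in V$. By Lemma~\ref{lem:sites}\textup{(ii)}, the terms in~\eqref{eq:F} do not cancel. Thus $F(x)=F_0(x)+\beta h_x$ for a simple function $\beta$ that is nonzero exactly on $A(x)$. On $A(x)$, the function $F_0(x)$ is simple and $\abs{F(x)}>\abs{F_0(x)}$.

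Take $\tau$ and $V$ from Lemma~\ref{lem:sites}\textup{(iii)}. Then
\[
  A_V\subseteq\{\abs{F(x)}>\tau\}\subseteq A(x)\cup\{\abs{F_0(x)}>\tau\},
\]
and $F_0(x)$ is simple on the set on the right. Hence $F(x)$ is marked by $x$.
\end{proof}

It remains to activate exactly those centers that are needed to cover $B_Y$. The recursion follows the pattern of~\cite[Section~4]{CS26}, with single centers in place of closed sets of branches of a tree.

\begin{theorem}\label{thm:counter}
Let $\kappa$ be an infinite cardinal and $Y=L_\infty(\{0,1\}^\kappa)$. There is a nonexpansive bijection of $B_Y$ onto itself under which every simple function in $B_Y$ of nonconstant modulus is the image of an extreme point. This bijection is not an isometry, and its inverse is nowhere continuous. In particular, the closed unit ball of $L_\infty[0,1]$ is not plastic.
\end{theorem}

\begin{proof}
For $j\ge1$, let $U_j=\bigcup_yR_{g(y,j)}$, and let $T_j$ be the set of functions in $B_Y$ that are marked by a point of $U_j$. Put
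\[
  U_0=B\setminus\bigcup_{j\ge1}U_j,\qquad T_0=B_Y\setminus\bigcup_{j\ge1}T_j.
\]
The sets $U_j$ partition $B$, and by Lemma~\ref{lem:unique} the sets $T_j$ partition $B_Y$. Neither partition depends on which centers are active.

By Proposition~\ref{prop:marked}\textup{(iii)}, $F$ is already determined on $U_0$. It maps $\Delta$ injectively onto the functions in $B_Y$ of constant modulus. These are simple, hence unmarked. Every other point of $U_0$ marks its own image. Therefore $F$ maps $U_0'=U_0$ injectively into $T_0$, and $F(U_0')$ contains all extreme points of $B_Y$.

Suppose that $j\ge0$ and that $F$ has been determined on a set $U_j'\subseteq U_j$, which it maps injectively into $T_j$. No point of $T_j\setminus F(U_j')$ is extreme, so we may put
\[
  M_{j+1}=\{g(y,j+1):y\in T_j\setminus F(U_j')\}.
\]
Among the centers $g(y,j+1)$, declare active exactly those in $M_{j+1}$. This determines $F$ on $U_{j+1}$. All points of $U_{j+1}'=U_{j+1}\setminus M_{j+1}$ are ordinary, so $F$ maps this set injectively into $T_{j+1}$, and the recursion continues.

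For the resulting choice of active centers, the sets $U_j'$ and $M_{j+1}$ $(j\ge0)$ partition $B$. The map $F$ is injective on each of them, and
\[
  T_j=F(U_j')\sqcup F(M_{j+1})\qquad(j\ge0).
\]
Thus $F$ is a nonexpansive bijection of $B$ onto $B_Y$. Composing it with a linear isometry of $Y$ onto $X$ gives a nonexpansive bijection of $B_Y$ onto itself.

A simple function in $B_Y$ of nonconstant modulus is unmarked and lies outside $F(\Delta)$. It therefore belongs to $T_0\setminus F(U_0')=F(M_1)$, and so is the image of an extreme point. Every nonempty relatively open subset of $B_Y$ contains two such functions, and their preimages are at distance $2$. Hence the inverse is nowhere continuous.
\end{proof}

Together with Proposition~\ref{prop:boolean}, this gives the classification.

\begin{theorem}\label{thm:main}
Let $\mu$ be a localizable measure, for instance a $\sigma$-finite one. The closed unit ball of real $L_\infty(\mu)$ is plastic if and only if $\mu$ is purely atomic.
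\end{theorem}

\begin{proof}
If $\mu$ is not purely atomic, Maharam's theorem~\cite{Mah42} gives an isometric decomposition
\[
  L_\infty(\mu)=L_\infty(\{0,1\}^\kappa)\oplus_\infty Z
\]
with $\kappa$ infinite. The ball is the product of the two balls. The bijection of Theorem~\ref{thm:counter} on the first factor, together with the identity on the second, is a nonexpansive bijection that is not an isometry.

If $\mu$ is purely atomic, then $L_\infty(\mu)=\ell_\infty(\Gamma)=C(\beta\Gamma)$ for some set $\Gamma$, and $\Clop(\beta\Gamma)$ is the power set of $\Gamma$. A complete embedding of this algebra into itself that maps atoms to atoms is onto, because the images of the atoms have supremum $\Gamma$. Proposition~\ref{prop:boolean} shows that the ball is plastic. For countable $\Gamma$ this is the theorem of Haller and Leo~\cite{HL26}.
\end{proof}

We record two consequences for dual spaces. The facts about $C(K)$ spaces used in the proof can be found in~\cite{Lac74}.

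\begin{corollary}\label{cor:dual}
Let $L$ be a compact Hausdorff space.
\begin{conditions}
\item If $C(L)$ is isometric to a dual space, then its ball is plastic if and only if the isolated points are dense in $L$.
\item The ball of $C(L)^{**}$ is plastic if and only if $L$ is scattered. In particular, the ball of $\ell_\infty$ is plastic, while the ball of $\ell_\infty^{**}$ is not.
\end{conditions}
\end{corollary}

\begin{proof}
\textup{(i)} Such a space is isometric to $L_\infty(\mu)$ for a localizable measure $\mu$, and the isolated points of $L$ correspond to the atoms of $\mu$.

\textup{(ii)} The bidual is isometric to $L_\infty(\mu)$ for a localizable $\mu$ with $L_1(\mu)=C(L)^*$. This measure is purely atomic exactly when every Radon measure on $L$ is, that is, exactly when $L$ is scattered. The space $\beta\N$ is not scattered.
\end{proof}

The duality assumption in Corollary~\ref{cor:dual}\textup{(i)} cannot be weakened to injectivity.

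\begin{example}\label{ex:simple}
Jech and Shelah~\cite{JS96} constructed an atomless complete Boolean algebra that has no proper atomless complete subalgebra. Its Stone space $K$ is extremally disconnected and has no isolated points. The range of a complete embedding of $\Clop(K)$ into itself is an atomless complete subalgebra, so every such embedding is onto. By Proposition~\ref{prop:boolean}, the ball of $C(K)$ is plastic.
\end{example}

\begin{remark}\label{rem:open}
As a map from $B_{\ell_\infty(\N,Y)}$ onto $B_Y$, our bijection induces the diagonal embedding of the measure algebra into its countable power. The measure is used to build the labels, and the infinitely many copies of $Y$ are used to choose $2^{-N}\le\delta/12$, which lets us reach points arbitrarily close to a sign. We do not know which complete embeddings arise in Proposition~\ref{prop:boolean} for a general extremally disconnected $K$. Our arguments also leave open the plasticity of the balls of $\ell_\infty/c_0$ and of complex $L_\infty[0,1]$.
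\end{remark}

\end{document}
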